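\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbf{m}}
\newcommand{\bH}{\mathbf{h}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\csf}{csf}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\RT}{RT}
\newcommand{\tab}[1]{\begin{array}[t]{c|c}#1\end{array}}

\title{A tableau formula for the local pieces of the cohomology of Hessenberg varieties}
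\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro split the cohomology of a regular semisimple Hessenberg variety along its map to projective space. The characters of the pieces are symmetric functions $g_k$, given by an alternating sum and Schur-positive for geometric reasons. We give a positive tableau formula for all their Schur coefficients, including the grading, and hence for their monomial coefficients. This answers two questions of Abreu and Nigro. The ungraded formula extends to a class of rooted $(3+1)$-free posets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stanley's local $\bH$-polynomial \cite{Stanley92} measures what each face of a simplicial complex contributes to the $\bH$-polynomial of a subdivision. It is defined by inclusion--exclusion. For a refinement of simplicial fans, it is non-negative because it records a multiplicity in the decomposition theorem for the associated map of toric varieties. The basic example is the map from the permutahedral variety to projective space, where the local $\bH$-polynomials count derangements by excedances.

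Abreu and Nigro \cite{AN} extended this example to all Hessenberg varieties. Let $\m\colon[n]\to[n]$ be a Hessenberg function, so $\m$ is non-decreasing and $\m(i)\geq i$. Its graph $G_\m$ has an edge $\{a,b\}$ whenever $a<b\leq\m(a)$. We write
\[
a\prec b\quad\text{if}\quad \m(a)<b.
\]
This is a partial order whose chains are the independent sets of $G_\m$. For a proper coloring $\kappa$, let $\asc(\kappa)$ be the number of edges $a<b$ with $\kappa(a)<\kappa(b)$, and put $x^\kappa=\prod_a x_{\kappa(a)}$. The chromatic quasisymmetric function of Shareshian--Wachs \cite{SW} is
\[
\csf_q(G_\m)=\sum_{\kappa}q^{\asc(\kappa)}x^\kappa .
\]
By Brosnan--Chow \cite{BC} and Guay-Paquet \cite{GP}, $\omega(\csf_q(G_\m))$ is the graded character of the cohomology of the Hessenberg variety $\{V_\bullet;\ XV_i\subset V_{\m(i)}\}$, with $X$ regular semisimple.

Let $X$ vary and consider the map $f\colon(X,V_\bullet)\mapsto(X,V_1)$. It is shown in \cite{AN} that
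\begin{equation}\label{eq:decomp}
Rf_*\mathbb{C}=\bigoplus_{k=0}^{n-1}IC_{\mathcal{H}_k}(\mathcal{L}_k).
\end{equation}
Here $\mathcal H_k$ is the locus where $V_1$ lies in an $X$-stable subspace of codimension $k$, and $\mathcal L_k$ comes from a graded $S_k$-module $L_k$. The symmetric functions
\[
g_k=g_k(\m;x,q):=\omega(\ch(L_k))
\]
play the role of the local $\bH$-polynomials.

To state the formula for them, call a sequence $\tau=(\tau_1,\ldots,\tau_j)$ of distinct elements of $[n]$ \emph{admissible} if $\tau_1=1$ and $\tau_{i+1}\leq\m(\tau_i)$ for every $i<j$. Follow $\tau$ by the remaining elements in increasing order, and let $\wt(\tau)$ be the number of edges whose larger end comes first in the resulting word. Then \cite[Theorem 1.2 and Proposition 3.1]{AN} give
\begin{equation}\label{eq:AN}
g_{n-l}=\sum_{\substack{\tau\text{ admissible}\\ |\tau|\geq l}}(-1)^{|\tau|-l}\,q^{\wt(\tau)}\,h_{|\tau|-l}\,\csf_q(G_\m\setminus\tau)
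\qquad(1\leq l\leq n).
\end{equation}
This is the only result of \cite{AN} that our proofs use, and the reader may take it as a definition. It hides the positivity of $g_k$, and the last two questions of \cite[Section 4]{AN} ask for the following.

\begin{question}\label{q:AN}
What do the coefficients of $g_k(\m;x,q)$ in the Schur basis and in the monomial basis count?
\end{question}

For the whole chromatic function, the Schur coefficients count $P$-tableaux. This is due to Gasharov \cite{Gasharov} at $q=1$ and to Shareshian--Wachs \cite[Theorem 6.3]{SW} in general. The closest work on Question \ref{q:AN} that we know is by Huh, Hwang, Kim, Kim and Oh \cite{HHKKO}. They expand the sum $\sum_l e_lg_{n-l}$ using $P$-tableaux with $1$ in the upper left corner. They also prove that each $g_k$ is $e$-positive at $q=1$, refining Hikita's proof \cite{Hikita} of the Stanley--Stembridge conjecture. McNulty \cite[Theorems 1.6 and 9.1]{McNulty} describes the graded multiplicity of the sign character in $L_k$ by acyclic orientations. The graded $e$-positivity of $\csf_q(G_\m)$ itself was proved in \cite{OpenAI}.

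We answer Question \ref{q:AN} using $P$-tableaux with an extra column.

\begin{definition}\label{def:RT}
Let $0\leq k<n$, let $\nu\vdash k$ and put $l=n-k$. Take the Young diagram $\{(i,j);\ 1\leq j\leq\nu_i\}$, with rows numbered from the top, and add the cells $(1,0),\ldots,(l,0)$. A \emph{rooted tableau} of shape $\nu$ is a bijection $T$ from these $n$ cells to $[n]$ such that
\begin{enumerate}
\item $T(i,j)\prec T(i,j+1)$ whenever both cells exist;
\item $T(i,j)\not\succ T(i+1,j)$ whenever both cells exist;
\item $T(l,0)=1$.
\end{enumerate}
We denote the set of them by $\RT_\m(\nu)$. We write $\asc(T)$ for the number of edges $a<b$ of $G_\m$ such that $a$ lies in a higher row than $b$.
\end{definition}

The added column is allowed to be shorter than the first column of $\nu$. Our main result, proved in Section \ref{sec:comb}, is the following.

\begin{theorem}\label{thm:main}
For every Hessenberg function $\m\colon[n]\to[n]$ and every $0\leq k<n$,
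\[
g_k(\m;x,q)=\sum_{\nu\vdash k}\ \sum_{T\in\RT_\m(\nu)}q^{\asc(T)}\,s_\nu .
\]
\end{theorem}

\begin{example}
If $G_\m$ is complete, each row has one cell. Thus $g_k=0$ for $k>0$, and $g_0=[n-1]_q!$.
\end{example}

\begin{example}
Let $\m=(2,4,4,5,6,6)$. The rooted tableaux with $k\leq4$ are displayed below, with a bar after column $0$.
\[
\tab{6&\\5&\\4&\\3&\\2&\\1&}\quad
\tab{3&\\6&\\5&\\4&\\2&\\1&}\quad
\tab{3&6\\5&\\4&\\2&\\1&}\quad
\tab{4&6\\3&5\\2&\\1&}\quad
\tab{3&5\\4&6\\2&\\1&}\quad
\tab{3&6\\2&5\\1&4}\quad
\tab{2&6\\1&5\\&4\\&3}\quad
\tab{2&5\\1&4\\&3\\&6}
\]
They have $0,1,1,1,2,2,2,3$ ascents, respectively. Hence
\[
g_0=1+q,\quad g_1=qe_1,\quad g_2=(q+q^2)e_2,\quad g_3=q^2e_3,\quad g_4=(q^2+q^3)e_4 .
\]
For $\nu=(2,2,1)$ there are five rooted tableaux, with rows
\[
135/26/4,\qquad 135/46/2,\qquad 136/25/4,\qquad 146/25/3,\qquad 146/35/2 .
\]
So the coefficient of $s_{2,2,1}$ in $g_5$ is $q^4+3q^3+q^2$. These values agree with \cite[Example 1.5]{AN}.
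\end{example}

Expanding each Schur function in monomials gives the second half of the answer.

\begin{corollary}
The coefficient of $m_\alpha$ in $g_k(\m;x,q)$ is $\sum q^{\asc(T)}$, summed over the pairs $(T,S)$ in which $T$ is a rooted tableau and $S$ is a semistandard tableau of the same shape and of content $\alpha$.
\end{corollary}

The formula also decides which of the deeper strata occur in \eqref{eq:decomp}.

\begin{corollary}\label{cor:support}
Suppose that $G_\m$ is connected and $n/2\leq k<n$. Then $L_k\neq0$ if and only if every clique of $G_\m$ has at most $k$ vertices.
\end{corollary}

Theorem \ref{thm:main} rests on a description of the $g_k$ through colorings in which the vertex $1$ has a prescribed color. For $1\leq c\leq N$, put
\[
X^{(c)}=\sum_{\substack{\kappa\colon[n]\to[N]\text{ proper}\\ \kappa(1)=c}}q^{\asc(\kappa)}x^\kappa .
\]
The next identity is proved in Section \ref{sec:color}.

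\begin{theorem}\label{thm:color}
In the variables $x_1,\ldots,x_N$,
\[
X^{(c)}=x_c\sum_{j=1}^{n}e_{j-1}(x_1,\ldots,x_{c-1},qx_{c+1},\ldots,qx_N)\,g_{n-j}.
\]
\end{theorem}

Summing over $c$ recovers the identity $\csf_q(G_\m)=\sum_j[j]_qe_jg_{n-j}$ of \cite{AN}. Antisymmetrizing instead isolates a single $g_k$. The remaining signs are then cancelled by the involution of Gasharov and Shareshian--Wachs, which turns out to respect the root.

These results fall short of the main open problem behind \cite{AN}, which is Haiman's conjecture \cite{Haiman} on the monomial characters of all Kazhdan--Lusztig basis elements. We prove no new case of that conjecture, and no new $e$-positivity statement.

In the appendix we treat general graphs and $(3+1)$-free posets at $q=1$.

\section{Computing $\ch(L_k)$ from rooted colorings}\label{sec:color}

We encode ascents by noncommuting variables, in the manner of Fomin--Greene \cite{FG}, Hwang \cite{Hwang} and Blasiak--Eriksson--Pylyavskyy--Siegl \cite{BEPS}. The scalars are rational functions in $q,z,w,x_1,\ldots,x_N$. Let $\mathcal A$ be the algebra generated by $u_1,\ldots,u_n$ with relations
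\[
u_a^2=0,\qquad u_au_b=q\,u_bu_a\ \text{ if }a<b\leq\m(a),\qquad u_au_b=u_bu_a\ \text{ if }a\prec b.
\]
The strictly decreasing monomials form a basis, and any word with a repeated letter is zero. Write $\langle y\rangle$ for the coefficient of $u_n\cdots u_1$ in $y\in\mathcal A$. If $y$ is a word using every letter once, then $\langle y\rangle=q^e$, where $e$ counts the edges whose smaller end comes first.

For a chain $I$, the product $u_I=\prod_{a\in I}u_a$ does not depend on the order of its factors. Define
\[
E(z)=\sum_{I\text{ chain}}z^{|I|}u_I,\qquad
F(z)=\sum_{\substack{I\text{ chain}\\1\in I}}z^{|I|-1}u_I,\qquad
r_j=\sum_{\substack{\tau\text{ admissible}\\|\tau|=j}}u_{\tau_j}\cdots u_{\tau_1}.
\]
The empty chain is included in $E(z)$. So $E(z)$ is $1$ plus a nilpotent element, and is invertible. For a power series $\varphi=\sum_{j\geq0}\varphi_jt^j$ with scalar coefficients, set
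\[
R[\varphi]=\sum_{j\geq0}\varphi_j\,r_{j+1}.
\]
The sum is finite because $r_j=0$ for $j>n$.

\begin{lemma}\label{lem:g}
In the variables $x_1,\ldots,x_N$, and for $1\leq l\leq n$,
\[
g_{n-l}=\Big\langle E(x_1)\cdots E(x_N)\,R\Big[\frac{t^{l-1}}{\prod_{i}(1+x_it)}\Big]\Big\rangle .
\]
\end{lemma}

\begin{proof}
Fix an admissible $\tau$ of length $j$. The nonzero terms of $\langle E(x_1)\cdots E(x_N)u_{\tau_j}\cdots u_{\tau_1}\rangle$ are indexed by the proper colorings of $G_\m\setminus\tau$. An edge disjoint from $\tau$ contributes $q$ exactly when it is an ascent of the coloring. An edge meeting $\tau$ contributes $q$ exactly when it is counted by $\wt(\tau)$, since its ends appear here in the opposite order. Hence this bracket equals $q^{\wt(\tau)}\csf_q(G_\m\setminus\tau)$. Now use $\prod_i(1+x_it)^{-1}=\sum_p(-1)^ph_pt^p$ and Equation \eqref{eq:AN}.
\end{proof}

\begin{lemma}\label{lem:F}
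We have $F(z)=E(z)\,R\big[(1+zt)^{-1}\big]$.
\end{lemma}

\begin{proof}
The right-hand side is
\[
\sum_{I,\tau}(-1)^{|\tau|-1}z^{|I|+|\tau|-1}\,u_I\,u_{\tau_{|\tau|}}\cdots u_{\tau_1}.
\]
Write each $u_I$ in decreasing order. Every nonzero term then gives a word $v_1\cdots v_s$ with distinct letters and $v_s=1$. Call $p$ a descent if $v_p\succ v_{p+1}$. The inequalities defining admissibility say that the reverse of $\tau$ has no descents.

Therefore a word occurs with $|I|=i$, where $0\leq i\leq s-1$, exactly when every position before $i$ is a descent and no position after $i$ is one. Its descent set must be $\{1,\ldots,d\}$ for some $d\geq0$, and $i\in\{d,d+1\}$. If $d<s-1$, both values of $i$ occur and the two terms cancel. If $d=s-1$, only $i=s-1$ occurs, and its sign is positive. These last words are the chains containing $1$.
\end{proof}

The following observation is \cite[Lemma 4.4]{SW}.

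\begin{lemma}\label{lem:paths}
Let $I$ and $J$ be disjoint chains. Each connected component of the subgraph induced on $I\cup J$ is a path $a_1<a_2<\cdots<a_s$ whose vertices lie alternately in $I$ and $J$.
\end{lemma}

\begin{proof}
If $a<b<c$ and $\{a,c\}$ is an edge, then $\{a,b,c\}$ is a triangle. The induced subgraph is bipartite, so each of its edges joins two consecutive elements of $I\cup J$.
\end{proof}

\begin{lemma}\label{lem:commute}
We have $E(z)E(w)=E(w)E(z)$. Moreover, for every power series $\varphi$,
\[
R[\varphi]\,E(w)=E(w)\,R\Big[\varphi\cdot\frac{1+qwt}{1+wt}\Big].
\]
\end{lemma}

\begin{proof}
Fix a set $S$ that is a union of two chains. In each product below, the coefficient of the decreasing monomial on $S$ factors over the paths of Lemma \ref{lem:paths}.

In $E(z)E(w)$, a path with $2p+1$ vertices contributes $(z+w)(qzw)^p$, and a path with $2p+2$ vertices contributes $(1+q)zw(qzw)^p$. Both are symmetric in $z$ and $w$, which proves the first assertion.

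Now let $1\in S$. In each of the three products in the table, the paths not containing $1$ contribute the factors just computed. The path containing $1$ starts at $1$, so its coloring is forced. It contributes $(qzw)^p$ times the entry shown.
\[
\begin{array}{l|ccc}
 & F(z)E(w) & E(w)F(z) & E(z)F(w)\\ \hline
2p+1\text{ vertices} & 1 & 1 & 1\\
2p+2\text{ vertices} & qw & w & z
\end{array}
\]
Both rows satisfy the same linear relation, so
\[
(w-z)\,F(z)E(w)=(qw-z)\,E(w)F(z)+(1-q)w\,E(z)F(w).
\]
Substitute Lemma \ref{lem:F} and use
\[
\frac{qw-z}{1+zt}+\frac{(1-q)w}{1+wt}=\frac{(w-z)(1+qwt)}{(1+zt)(1+wt)}.
\]
After cancelling $(w-z)E(z)$ on the left, we obtain
\[
R\Big[\frac1{1+zt}\Big]E(w)=E(w)\,R\Big[\frac{1}{1+zt}\cdot\frac{1+qwt}{1+wt}\Big].
\]
Both sides are polynomials in $z$. The coefficient of $z^j$ gives the assertion for $\varphi=t^j$, and the general case follows by linearity.
\end{proof}

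\begin{proof}[Proof of Theorem \ref{thm:color}]
By definition,
\[
X^{(c)}=x_c\big\langle E(x_1)\cdots E(x_{c-1})\,F(x_c)\,E(x_{c+1})\cdots E(x_N)\big\rangle .
\]
Replace $F(x_c)$ using Lemma \ref{lem:F}, and move the factor $R[\,\cdot\,]$ to the right using Lemma \ref{lem:commute}. This gives $X^{(c)}=x_c\langle E(x_1)\cdots E(x_N)R[\varphi]\rangle$, where
\[
\varphi=\frac{1}{1+x_ct}\prod_{i>c}\frac{1+qx_it}{1+x_it}
=\frac{\prod_{i<c}(1+x_it)\prod_{i>c}(1+qx_it)}{\prod_{i}(1+x_it)} .
\]
Expand the numerator in powers of $t$ and apply Lemma \ref{lem:g}.
\end{proof}

From now on take $N=n$ and $\delta=(N-1,\ldots,1,0)$. Let $\Alt=\sum_{\pi\in S_N}\sgn(\pi)\pi$ act on Laurent polynomials in $x_1,\ldots,x_N$.

\begin{proposition}\label{prop:alt}
For $1\leq l\leq n$,
\[
\Alt\Big(\frac{x^\delta\,X^{(l)}}{x_1\cdots x_l}\Big)=\Alt(x^\delta)\,g_{n-l}.
\]
\end{proposition}

\begin{proof}
The functions $g_k$ are symmetric. By Theorem \ref{thm:color} with $c=l$, the left-hand side is
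\[
\sum_{S\subset[N]\setminus\{l\}}q^{|\{i\in S;\ i>l\}|}\,\Alt(x^{\epsilon(S)})\,g_{n-1-|S|},
\]
where $x^{\epsilon(S)}=x^\delta(x_1\cdots x_{l-1})^{-1}\prod_{i\in S}x_i$.

Suppose $S$ contains an element greater than $l$, and let $i$ be the smallest one. Then $\epsilon_i=N-i+1=\epsilon_{i-1}$, so the term vanishes. Suppose $S$ omits an element less than $l$, and let $i$ be the largest one. Then $\epsilon_i=N-i-1=\epsilon_{i+1}$, so the term vanishes again. Only $S=\{1,\ldots,l-1\}$ remains. For this set $\epsilon(S)=\delta$, and the exponent of $q$ is zero.
\end{proof}

\section{Combinatorics of rooted tableaux}\label{sec:comb}

Fix $\nu\vdash k$, padded with zeros to length $N$, and put $l=n-k$. We draw a proper coloring $\kappa\colon[n]\to[N]$ with $\kappa(1)=l$ as an \emph{array} $A$. Row $i$ lists the chain $\kappa^{-1}(i)$ in increasing order, beginning in column
\[
a_i=\begin{cases}0&\text{if }i\leq l,\\ 1&\text{if }i>l,\end{cases}
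\]
and ending in column $b_i=a_i+|\kappa^{-1}(i)|-1$. An empty row has $b_i=a_i-1$. Since $1$ is minimal, $A(l,0)=1$. We will use the inequality
\begin{equation}\label{eq:ab}
b_i\geq a_{i+1}-1\qquad(1\leq i<N).
\end{equation}
For $i\neq l$ it holds because $a_i=a_{i+1}$, and for $i=l$ it holds because row $l$ is not empty.

We have $x^\kappa/(x_1\cdots x_l)=x^b$. The coefficient of $s_\nu$ in $g_k$ is the coefficient of $x^{\nu+\delta}$ in $\Alt(x^\delta)g_k$. By Proposition \ref{prop:alt}, it equals
\begin{equation}\label{eq:signed}
\sum_A\sgn(A)\,q^{\asc(A)}.
\end{equation}
The sum is over the arrays for which $b+\delta$ is a rearrangement of $\nu+\delta$, and $\sgn(A)$ is the sign of that rearrangement.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a position $(i,j)$, with $1\leq i<N$, \emph{bad} if $(i+1,j)$ is filled and either $(i,j)$ is empty or $A(i,j)\succ A(i+1,j)$.

Suppose that an array in \eqref{eq:signed} has no bad position. Then $b_i\geq b_{i+1}$ for all $i$. If row $i+1$ is not empty, this is because $(i,b_{i+1})$ is filled. If it is empty, this is \eqref{eq:ab}. So $b+\delta$ is strictly decreasing, which forces $b=\nu$ and $\sgn(A)=1$. Thus $A\in\RT_\m(\nu)$. Conversely, every rooted tableau is an array with no bad position. It remains to cancel the other arrays, which we do by adapting \cite{Gasharov} and \cite[Theorem 6.3]{SW}.

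Among the bad positions of $A$, choose $(i,j)$ with $j$ minimal, and then with $i$ maximal. We have $b_i\geq j-1$. Indeed, this is \eqref{eq:ab} if $j=a_{i+1}$, and otherwise it holds because $(i,j-1)$ is not bad. Let $C$ be the set of entries of row $i$ in columns $\geq j$, and let $C'$ be the set of entries of row $i+1$ in columns $\geq j+1$. Then
\begin{equation}\label{eq:sizes}
|C|=b_i-j+1,\qquad |C'|=b_{i+1}-j .
\end{equation}
Let $H$ be the set of the remaining entries of these two rows.

We claim that
\begin{equation}\label{eq:below}
h\prec v\quad\text{for all }h\in H\text{ and }v\in C\cup C'.
\end{equation}
Put $y=A(i+1,j)$. Every element of $C'$ is above $y$, and so is every element of $C$, since $(i,j)$ is bad. This proves the claim for $h$ in row $i+1$. For $h$ in row $i$, the claim is clear when $v\in C$. So it suffices to treat $h=A(i,j-1)$ and $v=A(i+1,j+1)$, when both exist. There are two cases.
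\begin{itemize}
\item The position $(i+1,j-1)$ is filled, say by $y'$. Then $y'\prec y\prec v$, and $h\not\succ y'$ by the minimality of $j$. Hence $h\leq\m(y')<y$, and so $\m(h)\leq\m(y)<v$.
\item The position $(i+1,j-1)$ is empty. Then $a_i<j=a_{i+1}$, so $i=l$, $j=1$ and $h=1$. Again $\m(h)\leq\m(y)<v$.
\end{itemize}
This proves \eqref{eq:below}. In particular $1\notin C\cup C'$, because $y\in H$ and $1$ is minimal.

By Lemma \ref{lem:paths}, the subgraph induced on $C\cup C'$ is a union of paths. Define $A^*$ by exchanging the colors $i$ and $i+1$ on those paths that have an odd number of vertices. By \eqref{eq:below}, no edge joins $H$ to $C\cup C'$, so the new coloring is proper. The vertex $1$ keeps the color $l$. Also by \eqref{eq:below}, the elements of $H$ keep their positions. We check three properties.

\emph{The sign is reversed.} A path with an even number of vertices meets $C$ and $C'$ equally often. So the operation exchanges the numbers $|C|$ and $|C'|$. By \eqref{eq:sizes}, we get $b_i^*=b_{i+1}-1$ and $b_{i+1}^*=b_i+1$. This transposes the entries $i$ and $i+1$ of $b+\delta$. Hence $A^*$ occurs in \eqref{eq:signed} with the opposite sign.

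\emph{The number of ascents is preserved.} The colors $i$ and $i+1$ are consecutive, so only edges with both ends in these two rows can be affected. Such an edge, if it meets a recolored path, lies in that path. An increasing path with $2p+1$ vertices has $p$ ascents in each of its two colorings.

\emph{The map is an involution.} The columns to the left of $j$ are unchanged, and so is column $j$ from row $i+1$ downwards. The position $(i,j)$ of $A^*$ is either empty or holds an element of $C\cup C'$, so it is still bad. Therefore the same position and the same set $C\cup C'$ are chosen for $A^*$, and $A^{**}=A$.

All arrays with a bad position thus cancel in \eqref{eq:signed}, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:support}]
Here $l\leq k$, so a rooted tableau has at most $k$ rows. The vertices of a clique lie in different rows. Hence $g_k=0$ if some clique has more than $k$ vertices.

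Otherwise $\m(a)<a+k$ for all $a$, so $a\prec a+k$ for $a\leq l$. Take $\nu=(1^k)$. Reading downwards, fill column $0$ with $l,l-1,\ldots,1$ and column $1$ with $n,n-1,\ldots,l+1$. Each row with two cells has the form $(a,a+k)$, so it is a chain. Consecutive integers are adjacent because $G_\m$ is connected, so the column condition holds. This is a rooted tableau, and $g_k\neq0$.
\end{proof}

\section{Further directions}

Theorem \ref{thm:main}, the identity $\csf_q(G_\m)=\sum_l[l]_qe_lg_{n-l}$ and the Pieri rule give a positive Schur expansion of $\csf_q(G_\m)$ that differs in form from the one in \cite{SW}.

\begin{question}
Is there an insertion procedure that matches the two expansions and explains the factor $[l]_q$?
\end{question}

For the path graph, the monomial coefficients of $g_k$ count multiset derangements (see \cite[Section 3]{AN}).

\begin{question}
For general $\m$, can these coefficients be described by a single family of words, with no auxiliary semistandard tableau?
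\end{question}

\begin{question}
Is there a simple subset of $\RT_\m(\nu)$ that is counted by the coefficient of $e_{\nu'}$ in $g_k$?
\end{question}

\appendix

\section{General graphs and $(3+1)$-free posets}

Let $G$ be a graph with $n$ vertices and a root $v_0$. For $S\subset E(G)$, consider the spanning subgraph with edge set $S$. Let $\lambda_0(S)$ be the size of its component containing $v_0$, and let $\lambda(S)$ list the sizes of the other components. Following \cite[Appendix A]{AN}, put
\[
g_{n-l}(G,v_0;x)=\sum_{S\subset E(G)}(-1)^{|S|+l-1}\,h_{\lambda_0(S)-l}\,p_{\lambda(S)}\qquad(1\leq l\leq n),
\]
where $h_j=0$ for $j<0$. Let $X^{(c)}$ be the sum of $x^\kappa$ over the proper colorings with colors in $[N]$ and $\kappa(v_0)=c$.

\begin{proposition}\label{prop:general}
With $q=1$, Theorem \ref{thm:color} and Proposition \ref{prop:alt} hold for every rooted graph.
\end{proposition}

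\begin{proof}
Inclusion--exclusion over the monochromatic edges gives
\[
X^{(c)}=\sum_S(-1)^{|S|}x_c^{\lambda_0(S)}p_{\lambda(S)}.
\]
Since $\prod_{i\neq c}(1-x_it)\sum_jh_jt^j=(1-x_ct)^{-1}$, we have
\[
x_c^{\,s}=x_c\sum_{l\geq1}(-1)^{l-1}e_{l-1}(x_1,\ldots,x_{c-1},x_{c+1},\ldots,x_N)\,h_{s-l}\qquad(s\geq1).
\]
Substituting gives Theorem \ref{thm:color} at $q=1$. The proof of Proposition \ref{prop:alt} used only that theorem and the symmetry of the $g_k$.
\end{proof}

For a poset $P$ with root $v_0$, define rooted tableaux as in Definition \ref{def:RT}, with $T(l,0)=v_0$.

\begin{theorem}
Let $P$ be a $(3+1)$-free poset with incomparability graph $G$. Let $v_0$ be a minimal element that lies below every non-minimal element. Then the coefficient of $s_\nu$ in $g_k(G,v_0;x)$ is the number of rooted tableaux of shape $\nu$. In particular, $g_k(G,v_0;x)$ is Schur-positive.
\end{theorem}

\begin{proof}
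By Proposition \ref{prop:general}, the coefficient is given by \eqref{eq:signed} with $q=1$. We follow the proof of Theorem \ref{thm:main}, with two changes.

The first is in the two cases of \eqref{eq:below}. In the first case, $h$ is comparable to an element of the chain $y'\prec y\prec v$, since $P$ is $(3+1)$-free. It is above none of them, because $h\not\succ y'$. So $h\prec v$. In the second case, $h=v_0$ and $v$ is not minimal, so $h\prec v$ by hypothesis.

The second change is that we define $A^*$ by exchanging the whole sets $C$ and $C'$. By \eqref{eq:below}, the rows remain chains and the elements of $H$ keep their positions. The arguments for the sign and for $A^{**}=A$ then apply as before.
\end{proof}

\begin{remark}
Minimality of $v_0$ alone is not enough. The middle vertex of the path on three vertices is minimal in the associated poset, but for this root $g_2=p_1^2-2h_1p_1+h_2=-e_2$.
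\end{remark}

\end{document}
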